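\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Af}{\mathbb{A}_{f}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\title[Generating ball quotient groups by Fuchsian subgroups]{Generation of complex hyperbolic lattices of simplest type by their Fuchsian subgroups}
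\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every arithmetic lattice of simplest type in $\SU(n,1)$, $n\ge2$, the fundamental groups of the special curves generate a subgroup of finite index. The lattice need not be cocompact, and it need not be a congruence subgroup. More precisely, some coset of a finite index subgroup consists of products of $n$ elements of these Fuchsian groups, and for cocompact lattices the number $n$ is optimal. As an application, we prove that a lattice is a congruence subgroup as soon as all these Fuchsian subgroups are.
\end{abstract}

\maketitle


\section{Introduction}

Arithmetic groups of higher rank tend to be generated by very small subgroups. For instance, the unipotent elements of a finite index subgroup of $\SL_m(\ZZ)$, $m\ge3$, generate a subgroup of finite index \cite{BMS67, Tit76}. Lattices of rank one behave differently, because they have many normal subgroups of infinite index. Even when the lattice is not cocompact, the unipotent elements of a sufficiently deep congruence subgroup generate a subgroup of infinite index \cite{Osi07}.

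For complex ball quotients there is another natural source of generators. The arithmetic lattices of \emph{simplest type} in $\SU(n,1)$ are those defined by Hermitian forms over CM fields. They include the Picard modular groups and the arithmetic Deligne--Mostow groups \cite{DM86}. Their ball quotients contain a dense collection of totally geodesic Shimura curves. In this paper we ask whether the Fuchsian groups which uniformize these curves generate the lattice up to finite index, and we show that they always do.

We now state the result, referring to \S\,\ref{sec:ball} for the definitions. Let $E$ be a CM field with maximal totally real subfield $F$. Let $V$ be a Hermitian space over $E$ which has signature $(n,1)$ at one real place of $F$ and is positive definite at the others, and let $G=\SU(V)$. An element of $G(F)$ is \emph{Fuchsian} if it acts trivially on the orthogonal complement of a plane $M\subseteq V$ of signature $(1,1)$. For a subgroup $\Delta\subseteq G(F)$, we call the groups $\Delta_M:=\Delta\cap\SU(M)(F)$ the \emph{Fuchsian subgroups} of $\Delta$.

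\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\Delta\subseteq G(F)$ be any arithmetic subgroup. There are a congruence subgroup $\Gamma$ and an element $\delta_0\in\Delta$ such that every element of $\delta_0(\Delta\cap\Gamma)$ is a product of $n$ Fuchsian elements of $\Delta$.

In particular, every element of $\Delta\cap\Gamma$ is a product of $2n$ Fuchsian elements of $\Delta$, and finitely many Fuchsian subgroups generate a finite index subgroup of $\Delta$.
\end{theorem}

When $\Delta$ is cocompact, the first statement is false with fewer than $n$ factors (Proposition~\ref{prop:sharp}). The passage to a finite index subgroup cannot be avoided either (Remark~\ref{rmk:index}).

\subsection{Special curves on ball quotients}

Each plane $M$ as above defines a disc $\BB_M$ in the complex ball $\BB^n$, and hence a \emph{special curve} $\Delta_M\backslash\BB_M\to\Delta\backslash\BB^n$. Theorem~\ref{thm:main} implies that several properties of the ball quotient can be tested on these curves.

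\begin{corollary}\label{cor:main}
Let $n\ge2$ and let $\Delta\subseteq G(F)$ be an arithmetic subgroup.
\begin{enumerate}
\item Suppose that $\Delta$ is torsion free. A connected covering space of $\Delta\backslash\BB^n$ whose pull-back to every special curve is trivial has finite degree.
\item A homogeneous quasimorphism $\Delta\to\RR$ which vanishes on every $\Delta_M$ is zero.
\item $\Delta$ is a congruence subgroup if and only if every $\Delta_M$ is a congruence subgroup of $\SU(M)$.
\item Let $\Gamma$ be the smallest congruence subgroup containing $\Delta$. Then every coset of $\Delta$ in $\Gamma$ contains a Fuchsian element.
\end{enumerate}
\end{corollary}

\subsection{Complex reflections}

The proof is an integral version of the Cartan--Dieudonn\'e argument. Fix a positive vector $e\in V$. For a general $\gamma\in\Delta$ there is a complex reflection $s$, defined over $F$, with $se=\gamma e$. It usually has large denominators. We cancel them with a second complex reflection $r$ which fixes $e$, so that $sr$ is a Fuchsian element of $\Delta$. Then $(sr)^{-1}\gamma$ fixes $e$, and we continue in $e^\perp$.

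The candidates for $r$ form a homogeneous space of $\rU(e^\perp)$, and this space has the strong approximation property. An explicit formula produces $r$ at every prime outside a finite set which does not depend on $\gamma$. These two facts are enough when $\Delta$ is a congruence subgroup. For a general $\Delta$ we also have to move $r$ by the congruence kernel of $\SU(e^\perp)$. This turns out to be possible when the denominators of $s$ are large at a few well chosen primes.

Several of these ideas have classical sources. The reflection $s$ is a standard tool in the theory of unitary groups \cite{Wal59}. Kneser combined reflections with strong approximation to generate orthogonal groups of higher rank \cite{Kne81}. Proposition~\ref{prop:localglobal} follows the pattern of Eichler's embedding theorem for quaternion orders \cite[Ch.~III]{Vig80}. The idea that a noncongruence quotient is independent of its Hecke conjugates, because an $S$-arithmetic group has the congruence subgroup property, goes back to Serre's letter in \cite{Tho89}. The results on congruence kernels that we need are recalled in Theorem~\ref{thm:csp}.

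\subsection{Relation to Lefschetz theorems}

Special subvarieties of a ball quotient are known to behave like hyperplane sections for rational cohomology. Oda \cite{Oda81} proved that holomorphic one-forms are detected by Hecke translates of a special curve, and Venkataramana \cite{Ven01} extended this to higher degrees. Theorem~\ref{thm:main} is a counterpart of Oda's theorem for the fundamental group.

The closest earlier work known to us is that of Chinburg and Stover \cite{CS11}. They took up the problem of generating arithmetic lattices by Fuchsian subgroups, and approached it through weak Lefschetz theorems such as the one in \cite{NR98}. These theorems control the fundamental group of a connected \emph{union} of special curves. That group also contains the loops which pass from one branch to another at the singular points of the union, and such loops need not lie in any Fuchsian subgroup. Nori's theorem \cite{Nor83} applies to the normalization of a curve, but it requires a positive normal bundle, and the normal bundle of a compact special curve is negative. To our knowledge, generation by the Fuchsian subgroups themselves was not known in general, even for congruence subgroups of $\SU(2,1)$. Our proof does not use a Lefschetz theorem.

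\subsection{Structure of the paper}

In \S\,\ref{sec:ball} we introduce the lattices and their Fuchsian subgroups, and we prove the lower bound on the number of factors. In \S\,\ref{sec:reflections} we prove a local-global principle for complex reflections. In \S\,\ref{sec:kernel} we review the congruence kernel and extend this principle to noncongruence subgroups. The local calculations are in \S\,\ref{sec:local}. We put these together in \S\,\ref{sec:proof} to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.


\section{Ball quotients of simplest type}\label{sec:ball}

\subsection{Hermitian spaces and arithmetic subgroups}

Let $F$ be a totally real number field with ring of finite adeles $\Af$, and fix a real place $v_0$. Let $E$ be a totally imaginary quadratic extension of $F$. Let $V$ be an $E$-vector space of dimension $n+1$, $n\ge1$, with a Hermitian form $\ip{\ }{\ }$ which is linear in the first variable. We write $q(x):=\ip{x}{x}\in F$. We assume that the form has signature $(n,1)$ at $v_0$ and is positive definite at the other real places. Then $G:=\SU(V)$ is a simply connected, absolutely almost simple group over $F$, and $G(F_{v_0})=\SU(n,1)$.

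For a prime $\fp$ of $F$, a subscript $\fp$ denotes completion at $\fp$. Thus $E_\fp$ is a field or a product of two fields. If $L\subseteq V$ is an $\cO_E$-lattice, then $\SU(L)$ and $\SU(L_\fp)$ are the stabilizers of $L$ in $G(F)$ and of $L_\fp$ in $G(F_\fp)$.

\begin{definition}
A subgroup of $G(F)$ is \emph{arithmetic} if it is commensurable with $\SU(L)$. It is a \emph{congruence subgroup} if it equals $G(F)\cap K$ for a compact open subgroup $K\subseteq G(\Af)$.
\end{definition}

Arithmetic subgroups are lattices in $\SU(n,1)$, and they are Zariski dense in $G$. For $n\ge2$ they are cocompact exactly when $F\neq\QQ$. By definition, every lattice of simplest type is commensurable with a conjugate of such a group.

The strong approximation theorem \cite[Theorem~7.12]{PR94} says that $G(F)$ is dense in $G(\Af)\times\prod_{v\mid\infty,\,v\ne v_0}G(F_v)$. In particular, the closure $\overline{\Delta}$ of an arithmetic subgroup $\Delta$ in $G(\Af)$ is a compact open subgroup.

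\begin{definition}
A prime $\fp$ is \emph{good} for $L$ if it is unramified in $E$ and $L_\fp$ is self-dual. A vector of $L_\fp$ is \emph{primitive} if it is part of a basis of $L_\fp$ over $\cO_{E,\fp}$.
\end{definition}

Almost all primes are good. At a good prime, every unit of $\cO_{F,\fp}$ is the norm of a unit of $\cO_{E,\fp}$, and every self-dual lattice has an orthonormal basis. This is elementary if $\fp$ splits. For the inert case see \cite[\S\,7]{Jac62}.

\subsection{Fuchsian subgroups}

\begin{definition}
A \emph{special plane} is a two-dimensional subspace $M\subseteq V$ of signature $(1,1)$ at $v_0$. We regard $\SU(M)$ as the subgroup of $G$ which acts trivially on $M^\perp$. An element of $G(F)$ is \emph{Fuchsian} if it belongs to $\SU(M)(F)$ for some special plane $M$.
\end{definition}

The ball $\BB^n$ is the set of negative lines in $V\otimes_FF_{v_0}$, and the negative lines in $M\otimes_FF_{v_0}$ form a totally geodesic disc $\BB_M$. If $\Delta$ is arithmetic, then $\Delta_M$ is an arithmetic lattice in $\SU(1,1)$. The set of Fuchsian elements contains the identity, and it is stable under inversion and conjugation.

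\begin{remark}\label{rmk:index}
For $n\ge2$, the Fuchsian subgroups need not generate all of $\Delta$. Choose a good split prime $\fp$ whose residue field contains an $(n+1)$-st root of unity other than $1$. Let $\Delta\subseteq\SU(L)$ consist of the elements which are scalar modulo $\fp$. By strong approximation, some element of $\Delta$ is nontrivial modulo $\fp$. On the other hand, a Fuchsian element of $\Delta$ has the eigenvalue $1$, so it is trivial modulo $\fp$.
\end{remark}

\subsection{A lower bound for the number of factors}

\begin{proposition}\label{prop:sharp}
Suppose that $F\ne\QQ$. Then every coset of an arithmetic subgroup in $G(F)$ contains an element which is not a product of fewer than $n$ Fuchsian elements.
\end{proposition}

\begin{proof}
Fix a real place $v\ne v_0$, so that $G(F_v)=\SU(n+1)$. For a unitary matrix $A$ with eigenvalues $e^{2\pi i\theta_j}$, $0\le\theta_j<1$, set $\age(A):=\sum_j\theta_j$.

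A Fuchsian element $h$ has eigenvalues $e^{2\pi i\theta},e^{-2\pi i\theta},1,\ldots,1$ at $v$. Hence $h=\exp(2\pi iP)$ for a positive semidefinite Hermitian matrix $P$ of trace at most $1$. The analytic family of unitary matrices $A\exp(2\pi itP)$ has analytic orthonormal eigenvectors $u_j(t)$ and eigenvalues $e^{2\pi i\theta_j(t)}$ with $\theta_j(0)=\theta_j$. Differentiating, we get $\theta_j'(t)=\ip{Pu_j(t)}{u_j(t)}\ge0$. So the numbers $\theta_j(1)$ are nonnegative, and their sum is at most $\age(A)+1$. It follows that $\age(Ah)\le\age(A)+1$, and a product of $k$ Fuchsian elements has age at most $k$.

Congruence subgroups are dense in $\SU(n+1)$ by strong approximation. Since $\SU(n+1)$ is connected, all arithmetic subgroups are dense. So the given coset contains elements arbitrarily close to the scalar $e^{2\pi in/(n+1)}$. These elements have age $n$.
\end{proof}


\section{Complex reflections in a coset}\label{sec:reflections}

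From now on we assume that $n\ge2$. Choose $e\in V$ with $q(e)>0$ at $v_0$. Then $q(e)$ is totally positive, so after rescaling the form we may assume that $q(e)=1$. We set
\[
	W:=e^\perp,\qquad H:=\SU(W),\qquad U:=\rU(W),
\]
and we let $H$ and $U$ act on $V$ by fixing $e$. The space $W$ has signature $(n-1,1)$ at $v_0$, so strong approximation holds for $H$ as well. We fix a lattice $L'\subseteq W$ and take $L:=\cO_Ee\oplus L'$.

\subsection{Definition of complex reflection}

\begin{definition}
Let $z\in V$ with $q(z)\neq0$, and let $\zeta\in E$ with $\zeta\bar\zeta=1$. The \emph{complex reflection} along $z$ with eigenvalue $\zeta$ is
\[
	r_{z,\zeta}(u):=u+(\zeta-1)\frac{\ip{u}{z}}{q(z)}\,z.
\]
For $a\in U(F)$ and $z\in W$ with $q(z)\ne0$, we set
\[
	g(a,z):=r_{z,\det a}^{-1}\,a\in H(F).
\]
We use the same notation over $F_\fp$.
\end{definition}

The map $r_{z,\zeta}$ is unitary of determinant $\zeta$, and it does not change if $z$ is multiplied by an invertible scalar. For $b\in H$ we have $r_{bz,\zeta}=b\,r_{z,\zeta}\,b^{-1}$, hence
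\begin{equation}\label{eqn:twist}
	g(a,bz)=b\cdot g(a,z)\cdot(a^{-1}b^{-1}a).
\end{equation}
If $g(a,z)$ lies in a subgroup $\Lambda\subseteq H(F)$, then the coset $a\Lambda$ contains the complex reflection $r_{z,\det a}$.

\subsection{The local-global principle}

\begin{proposition}\label{prop:localglobal}
Let $K'=\prod_\fp K'_\fp$ be a compact open subgroup of $H(\Af)$ and let $a\in U(F)$. Suppose that for every prime $\fp$ there is $z_\fp\in W_\fp$ with $q(z_\fp)\ne0$ and $g(a,z_\fp)\in K'_\fp$. Then there is $z\in W$ with $q(z)\ne0$ and $g(a,z)\in K'$.
\end{proposition}

\begin{proof}
For a fixed $z_0\in W$ with $q(z_0)\neq0$, the rational element $g(a,z_0)$ lies in $K'_\fp$ for almost all $\fp$. So we may assume that $z_\fp=z_0$ for almost all $\fp$. Then $q(z_\fp)$ is a norm from $E_\fp^\times$ for almost all $\fp$.

By class field theory there is an exact sequence
\[
	F^\times\longrightarrow\bigoplus_vF_v^\times/\mathrm{N}(E_v^\times)\longrightarrow\ZZ/2\ZZ\longrightarrow0,
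\]
where $v$ runs over all places of $F$. The summand at $v_0$ maps onto $\ZZ/2\ZZ$, so the components at all the other places can be prescribed freely. Therefore there is $c\in F^\times$ which is positive at every real place $v\neq v_0$, and such that $c/q(z_\fp)$ is a norm for every $\fp$.

The quadratic form $q$ on $W$ represents $c$ over every $F_\fp$ and at every real place $v\ne v_0$. It also represents $c$ at $v_0$, where it is indefinite. By the Hasse--Minkowski theorem, $c=q(z_1)$ for some $z_1\in W$.

We rescale the $z_\fp$ so that $q(z_\fp)=c$, and for almost all $\fp$ we replace $z_\fp$ by $z_1$. Since $\dim W\ge2$, Witt's theorem shows that $H(F_\fp)$ is transitive on the vectors with $q=c$. So $z_\fp=b_\fp z_1$ for some $(b_\fp)\in H(\Af)$. This shows that the open set
\[
	\{b\in H(\Af)\mid b\cdot g(a,z_1)\cdot(a^{-1}b^{-1}a)\in K'\}
\]
is nonempty. By strong approximation it contains some $b\in H(F)$, and we take $z=bz_1$.
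\end{proof}


\section{The congruence kernel}\label{sec:kernel}

\subsection{Review of known results}

Let $\widehat H$ be the completion of $H(F)$ for the topology in which the arithmetic subgroups form a basis of neighborhoods of the identity. There is an exact sequence of locally compact groups
\[
	1\longrightarrow C\longrightarrow\widehat H\xrightarrow{\ \pi\ }H(\Af)\longrightarrow1,
\]
where the profinite group $C$ is the \emph{congruence kernel} \cite[\S\,9.5]{PR94}. The closure $\widehat\Lambda\subseteq\widehat H$ of an arithmetic subgroup $\Lambda$ is a compact open subgroup, with $\widehat\Lambda\cap H(F)=\Lambda$ and $\pi(\widehat\Lambda)=\overline\Lambda$. Conjugation by $a\in U(F)$ preserves the class of arithmetic subgroups. So it extends to an automorphism of $\widehat H$ which is compatible with $\pi$ and preserves $C$.

For a finite set of primes $T$, we write $H(\Af)=H_T\times H^T$, where $H_T=\prod_{\fp\in T}H(F_\fp)$. We will use the following known results.

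\begin{theorem}\label{thm:csp}
The group $H$ has the following properties.
\begin{enumerate}
\item Every proper open subgroup of $H(F_\fp)$ is compact. If $H(F_\fp)$ is not compact, then it is perfect.
\item Every noncentral normal subgroup of $H(F)$ is open for the topology induced from $H(\Af)$.
\item Let $T$ be a finite set of primes containing all $\fp$ for which $H(F_\fp)$ is compact, and let $K_T\subseteq H_T$ be a compact open subgroup. Then every finite index subgroup of $H(F)\cap(K_T\times H^T)$ contains $H(F)\cap(K_T'\times H^T)$ for some open subgroup $K_T'\subseteq K_T$.
\item A topological central extension of $H(\Af)$ by $\RR/\ZZ$ which splits over $H(F)$ is trivial.
\end{enumerate}
\end{theorem}

Part (1) is a theorem of Tits \cite{Pra82}, together with the Kneser--Tits property over local fields \cite[\S\,7.2]{PR94}. Part (2) follows from the Margulis--Platonov conjecture, which is a theorem for special unitary groups over quadratic extensions, including those of type $A_1$ \cite[Chapter~9]{PR94}. Given this conjecture, part (3) is the congruence subgroup property for a cofinite set of places, and it is a special case of \cite[Theorem~B]{PR16}. Part (4) is the vanishing of the metaplectic kernel in the Main Theorem of \cite{PR96}. That theorem applies because $H(F_{v_0})=\SU(n-1,1)$ is not topologically simply connected.

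\begin{lemma}\label{lem:nocentral}
Let $N'\subseteq C$ be a closed normal subgroup of $\widehat H$ such that $C/N'$ is central in $\widehat H/N'$. Then $N'=C$.
\end{lemma}

\begin{proof}
Let $\chi$ be a continuous character of $C/N'$. Pushing out $\widehat H/N'$ along $\chi$, we get a central extension of $H(\Af)$ by $\RR/\ZZ$ which splits over $H(F)$. It is trivial by Theorem~\ref{thm:csp}(4), so $\chi$ extends to a continuous character of $\widehat H$. This character vanishes on the commutator subgroup of $H(F)$, which contains a congruence subgroup by Theorem~\ref{thm:csp}(2). The closure of a congruence subgroup contains $C$. Thus $\chi$ is trivial.
\end{proof}

\subsection{Independence of conjugates}

For each prime $\fp$, fix a prime $\fP$ of $E$ above it. Let $\|\cdot\|_\fp$ be the operator norm on $V\otimes_EE_\fP$, or on $W\otimes_EE_\fP$, which is defined by the lattice $L$. For $a\in U(F_\fp)$, regarded as an operator on $W$, we set
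\[
	\nu_\fp(a):=\|a\|_\fp\,\|a^{-1}\|_\fp.
\]
This is the operator norm of conjugation by $a$ on $\mathrm{End}(W\otimes_EE_\fP)$. Note that $\nu_\fp(aa')\le\nu_\fp(a)\nu_\fp(a')$.

\begin{lemma}\label{lem:stabilizer}
Let $N\subsetneq C$ be an open normal subgroup, and let $\Sigma:=\{a\in U(F)\mid aNa^{-1}=N\}$. Then there are infinitely many primes $\fp$ such that $\nu_\fp$ is bounded on $\Sigma$.
\end{lemma}

\begin{proof}
The group $C$ is contained in a profinite open subgroup of $\widehat H$. A sufficiently small open normal subgroup of the latter meets $C$ inside $N$, so it normalizes $N$ and acts trivially on $C/N$. Hence the normalizer of $N$ in $\widehat H$ is $\pi^{-1}(O)$ for an open subgroup $O\subseteq H(\Af)$, and it acts on the finite group $C/N$ with open kernel.

The open subgroup $O_\fp:=O\cap H(F_\fp)$ is normalized by $\Sigma$. If $O_\fp\neq H(F_\fp)$, then $O_\fp$ is compact by Theorem~\ref{thm:csp}(1). It is also Zariski dense, so it spans a lattice in $\mathrm{End}(W\otimes_EE_\fP)$. This lattice is preserved by $\Sigma$, and therefore $\nu_\fp$ is bounded on $\Sigma$. So it is enough to show that $O_\fp\ne H(F_\fp)$ for infinitely many $\fp$.

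Suppose not. Since $O$ is open and closed, it contains $K_T\times H^T$ for some $T$ and $K_T$ as in Theorem~\ref{thm:csp}(3). Set
\[
	J:=\pi^{-1}(H^T),\qquad R:=\pi^{-1}(K_T\times H^T).
\]
We claim that
\begin{equation}\label{eqn:star}
	\text{every open subgroup of finite index in $R$ contains $C$.}
\end{equation}
Indeed, such a subgroup contains some $H(F)\cap(K_T'\times H^T)$ by Theorem~\ref{thm:csp}(3). So it contains the closure of this group, which is $\pi^{-1}(K'_T\times H^T)$.

First we apply \eqref{eqn:star} to the kernel of the action of $R$ on $C/N$. We find that $C$ acts trivially. The group $J/C=H^T$ has no proper open subgroup of finite index by Theorem~\ref{thm:csp}(1), so $J$ acts trivially too. Thus $N$ contains $N':=\overline{[J,C]}$, which is a closed normal subgroup of $\widehat H$.

Next, let $P:=\overline{[J,J]}$. The map $\pi$ is closed and the commutator subgroup of $H^T$ is dense, so $\pi(P)=H^T$. Hence $R/P$ is a quotient of the profinite group $\pi^{-1}(K_T\times\{1\})$. By \eqref{eqn:star} we get $C\subseteq P$, and so $P=J$.

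Finally, let $y\in\pi^{-1}(H_T)$. Conjugation by $y$ multiplies each element of $J$ by an element of $C$, and $C/N'$ is central in $J/N'$. So $y$ centralizes every commutator in $J/N'$. Since $P=J$, it centralizes all of $J/N'$. But $\widehat H=\pi^{-1}(H_T)\,J$, so $C/N'$ is central in $\widehat H/N'$. Lemma~\ref{lem:nocentral} gives $N'=C$, which contradicts $N'\subseteq N\subsetneq C$.
\end{proof}

We can now pass from congruence subgroups to arbitrary arithmetic subgroups.

\begin{proposition}\label{prop:noncongruence}
Let $\Lambda\subseteq H(F)$ be an arithmetic subgroup and let $S$ be a finite set of primes. There are a finite nonempty set of primes $T$, disjoint from $S$, and a constant $B$ with the following property. Suppose that $a\in U(F)$ satisfies $\nu_\fp(a)>B$ for all $\fp\in T$, and that $g(a,z)\in\overline\Lambda$ for some $z\in W$. Then $g(a,bz)\in\Lambda$ for some $b\in H(F)$.
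\end{proposition}

\begin{proof}
Choose an open normal subgroup $D$ of $C$ which is contained in $\widehat\Lambda$. Let $N_1,\ldots,N_k$ be the maximal proper normal subgroups of $C$ which contain $D$ (there are none if $D=C$). By Lemma~\ref{lem:stabilizer}, for each $i$ there is a prime $\fp_i\notin S$ such that $\nu_{\fp_i}$ is bounded on the stabilizer of $N_i$ in $U(F)$. The set
\[
	A_{ij}:=\{a\in U(F)\mid a^{-1}N_ia=N_j\}
\]
is empty or a coset of this stabilizer, so $\nu_{\fp_i}$ is bounded on $A_{ij}$. Let $B$ be a common bound for all $i,j$, and let $T$ be a finite nonempty set of primes outside $S$ which contains all the $\fp_i$.

Let $a$ be as in the statement. We claim that
\begin{equation}\label{eqn:independent}
	D\cdot aDa^{-1}=C.
\end{equation}
Otherwise the normal subgroup on the left is contained in some $N_i$. Then $a^{-1}N_ia$ is a maximal proper normal subgroup of $C$ containing $D$. So $a\in A_{ij}$ for some $j$, which contradicts $\nu_{\fp_i}(a)>B$.

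Since $g(a,z)\in\overline\Lambda=\pi(\widehat\Lambda)$, we can write $g(a,z)=c\lambda$ with $c\in C$ and $\lambda\in\widehat\Lambda$. By \eqref{eqn:independent}, we have $c^{-1}=db$ with $d\in D$ and $b\in aDa^{-1}$. Then
\[
	b\cdot g(a,z)\cdot(a^{-1}b^{-1}a)=d^{-1}\cdot\lambda\cdot(a^{-1}b^{-1}a)\in D\,\widehat\Lambda\,D=\widehat\Lambda.
\]
The condition that the left hand side lies in $\widehat\Lambda$ is open in $b\in\widehat H$. So it also holds for some $b$ in the dense subgroup $H(F)$. For this $b$, equation \eqref{eqn:twist} gives $g(a,bz)\in\widehat\Lambda\cap H(F)=\Lambda$.
\end{proof}


\section{Explicit calculations over local fields}\label{sec:local}

In this section we attach a complex reflection to an element of $G$, and we study its denominators at each prime. The following notation is used both over $F$ and over $F_\fp$. For $\gamma\in G$, set
\[
	x=x_\gamma:=e-\gamma e,\qquad\beta=\beta_\gamma:=\ip{e}{x}.
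\]
Since $q(\gamma e)=q(e)$, we have $\beta+\bar\beta=q(x)$. We say that $\gamma$ is \emph{general} if $\beta$ and $q(x)$ are invertible. In this case we define
\[
	s_\gamma(u):=u-\beta^{-1}\ip{u}{x}\,x.
\]
This is the complex reflection along $x$ with eigenvalue $-\bar\beta/\beta$. Its inverse is given by the same formula with $\bar\beta$ in place of $\beta$. It satisfies $s_\gamma e=\gamma e$, so
\[
	a_\gamma:=s_\gamma^{-1}\gamma\in U,\qquad\zeta=\zeta_\gamma:=\det a_\gamma=-\beta/\bar\beta.
\]
For $z\in W$ with $q(z)\neq0$, we obtain the factorization
\begin{equation}\label{eqn:factor}
	\gamma=(s_\gamma\,r_{z,\zeta})\cdot g(a_\gamma,z),
\end{equation}
in which both factors have determinant one.

\subsection{Good primes}

At a good prime, the denominators of $s_\gamma$ can always be cancelled.

\begin{lemma}\label{lem:good}
Let $\fp$ be good for $L$, and let $\gamma\in\SU(L_\fp)$ be general. Then there is $z\in W_\fp$ with $q(z)\ne0$ and $g(a_\gamma,z)\in\SU(L'_\fp)$.
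\end{lemma}

\begin{proof}
By \eqref{eqn:factor}, it is enough to find $z$ such that $s_\gamma r_{z,\zeta}$ maps $L_\fp$ into itself. Write $x=\mu x_0$ with $\mu\in\cO_{E,\fp}$ and $x_0\in L_\fp$ primitive. Then $\beta=\bar\mu\beta_0$, where $\beta_0:=\ip{e}{x_0}\in\cO_{E,\fp}$.

Suppose first that $\beta_0$ is a unit. Then $s_\gamma(u)=u-\mu\beta_0^{-1}\ip{u}{x_0}x_0$ is integral, and so is $\zeta=\overline{\det s_\gamma}$. Any $z\in L'_\fp$ with $q(z)=1$ has the required property.

Now suppose that $\beta_0$ is not a unit. Let $Q:=\{u\in L_\fp\mid\ip{u}{x_0}=0\}$. Since $L_\fp$ is self-dual and $x_0$ is primitive, $Q$ is the kernel of a surjection $L_\fp\to\cO_{E,\fp}$. So every solution of $\ip{u}{x_0}\equiv0\bmod\fp$ lifts to $Q$. Consider the function
\[
	f(u):=q(u)-m\bar m+m+\bar m,\qquad\text{where }m=\ip{u}{e}.
\]
We claim that $f(u_0)=1$ for some $u_0\in Q$. There is $m_1\in\cO_{E,\fp}$ with $m_1\beta_0\equiv0$ and $m_1+\bar m_1\equiv1$ modulo $\fp$. Indeed, if $\fp$ is inert, then $\beta_0\equiv0$ and the trace is surjective. If $\fp$ splits, we take the idempotent of a factor in which $\beta_0$ is not a unit. Choose $u_1\in Q$ with $u_1\equiv m_1e\bmod\fp$. The polynomial $f(tu_1)\in\cO_{F,\fp}[t]$ reduces to $t$ modulo $\fp$, so it takes the value $1$ by Hensel's lemma. This proves the claim.

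Let $m=\ip{u_0}{e}$, and set
\[
	c:=1-m,\qquad w:=u_0+ce,\qquad z:=x-\bar\beta w.
\]
These are all integral. We have $\ip{w}{e}=1$ and $\ip{w}{x}=c\beta$. Moreover $q(w)=q(u_0)-m\bar m+1$, so the equation $f(u_0)=1$ says that $q(w)=c+\bar c$. It follows that
\[
	\ip{z}{e}=0,\qquad q(z)=q(x)-\beta\bar\beta\,(c+\bar c-q(w))=q(x),\qquad\ip{z}{x}=\beta+\bar\beta-c\beta\bar\beta.
\]
Since $\zeta-1=-q(x)/\bar\beta$, we get $r_{z,\zeta}(u)=u-\bar\beta^{-1}\ip{u}{z}z$. Therefore
\begin{align*}
	s_\gamma r_{z,\zeta}(u)
	&=u-\bar\beta^{-1}\ip{u}{z}z-\beta^{-1}\ip{u}{x}x+(\beta\bar\beta)^{-1}\ip{z}{x}\ip{u}{z}x\\
	&=u+\bar\beta^{-1}\ip{u}{z}(x-z)+\beta^{-1}\ip{u}{z-x}x-c\ip{u}{z}x\\
	&=u+\ip{u}{z}(w-cx)-\ip{u}{w}x.
\end{align*}
The last expression has no denominators.
\end{proof}

\subsection{Arbitrary primes}

At the remaining primes we only need an open set of elements $\gamma$. We obtain it by perturbing a diagonal element.

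\begin{example}\label{ex:diagonal}
Let $z\in W_\fp$ with $q(z)\ne0$, and let $\eta\in E_\fp$ with $\eta\bar\eta=1$ and $\eta\ne1$. Then $\eta-1$ is invertible. For $\gamma=r_{e,\eta}\,r_{z,\bar\eta}$ we have $x=(1-\eta)e$ and $\beta=1-\bar\eta$. So $\gamma$ is general, $s_\gamma=r_{e,\eta}$, and $a_\gamma=r_{z,\bar\eta}$. In particular, $g(a_\gamma,z)=1$.
\end{example}

\begin{lemma}\label{lem:bad}
Let $\fp$ be any prime, and let $K_\fp\subseteq G(F_\fp)$ and $K'_\fp\subseteq H(F_\fp)$ be open subgroups. There are a nonempty open set $\Omega_\fp\subseteq K_\fp$ and a vector $z\in W_\fp$ such that every $\gamma\in\Omega_\fp$ is general and satisfies $g(a_\gamma,z)\in K'_\fp$.
\end{lemma}

\begin{proof}
The element in Example~\ref{ex:diagonal} belongs to $K_\fp$ when $\eta$ is close to $1$. Being general is an open condition, and $g(a_\gamma,z)$ depends continuously on a general $\gamma$. So a small neighborhood of this element has the required properties.
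\end{proof}

\subsection{Primes with large denominators}

To apply Proposition~\ref{prop:noncongruence}, we need $a_\gamma$ to be far from integral at certain good primes.

\begin{lemma}\label{lem:large}
Let $\fp$ be good for $L$ and let $B>0$. There is a nonempty open set $\Omega_\fp\subseteq\SU(L_\fp)$ such that every general $\gamma\in\Omega_\fp$ satisfies $\nu_\fp(a_\gamma)>B$ and $x_\gamma\notin E_\fp e$.
\end{lemma}

\begin{proof}
For an integer $k\ge1$, consider the open set
\[
	\Omega_\fp:=\{\gamma\in\SU(L_\fp)\mid x_\gamma\text{ is primitive and }\beta_\gamma\in\fp^k\cO_{E,\fp}\}.
\]
We first check that it is nonempty. Let $f_1,f_2$ be part of an orthonormal basis of $L'_\fp$, and let $y=f_1+\epsilon f_2$, where $\epsilon$ is a unit with $\epsilon\bar\epsilon=-1$. Then $q(e-y)=1$, so $e-y$ is part of an orthonormal basis of $L_\fp$. After rescaling another vector of this basis, we get $\gamma\in\SU(L_\fp)$ with $\gamma e=e-y$. For this element, $x_\gamma=y$ is primitive and $\beta_\gamma=0$.

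Now let $\gamma\in\Omega_\fp$ be general. The vector $x$ is primitive and its component $\bar\beta e$ along $e$ is divisible by $\fp$, so $x\notin E_\fp e$. Since $L_\fp$ is self-dual, the operator $u\mapsto\ip{u}{x}x$ has norm $1$. Thus $\|s_\gamma\|_\fp=|\beta|_\fP^{-1}$ and $\|s_\gamma^{-1}\|_\fp=|\bar\beta|_\fP^{-1}$, and both are greater than $1$. Multiplication by $\gamma^{\pm1}$ preserves the operator norm, and $a_\gamma$ fixes $e$. Hence $\nu_\fp(a_\gamma)=|\beta\bar\beta|_\fP^{-1}$, which exceeds $B$ when $k$ is large.
\end{proof}


\section{Proof of the main theorem}\label{sec:proof}

The main step is to remove one Fuchsian factor.

\begin{proposition}\label{prop:step}
Let $\Lambda\subseteq H(F)$ be an arithmetic subgroup and let $K\subseteq G(\Af)$ be an open subgroup. There is a nonempty open set $\Omega\subseteq K$ such that every $\gamma\in G(F)\cap\Omega$ can be written as $\gamma=hg$, where $h$ is Fuchsian and $g\in\Lambda$.
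\end{proposition}

\begin{proof}
We proceed in four steps.

\textbf{Choice of the open set:} Both $K\subseteq G(\Af)$ and $\overline\Lambda\subseteq H(\Af)$ are open subgroups. So there are a finite nonempty set of primes $S$, outside of which all primes are good for $L$, and compact open subgroups
\[
	\prod_\fp K_\fp\subseteq K,\qquad K':=\prod_\fp K'_\fp\subseteq\overline\Lambda,
\]
with $K_\fp=\SU(L_\fp)$ and $K'_\fp=\SU(L'_\fp)$ for $\fp\notin S$. Let $T$ and $B$ be given by Proposition~\ref{prop:noncongruence} for $\Lambda$ and $S$. For $\fp\in S$, let $\Omega_\fp$ be as in Lemma~\ref{lem:bad}. For $\fp\in T$, let $\Omega_\fp$ be as in Lemma~\ref{lem:large}. For all other primes, let $\Omega_\fp=\SU(L_\fp)$. We set $\Omega:=\prod_\fp\Omega_\fp$.

Fix $\gamma\in G(F)\cap\Omega$, and write $x=x_\gamma$ and $a=a_\gamma$. The element $\gamma$ is general because $S$ is nonempty, and $x\notin Ee$ because $T$ is nonempty.

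\textbf{Congruence conditions:} For every prime $\fp$ there is $z_\fp\in W_\fp$ with $g(a,z_\fp)\in K'_\fp$. This follows from Lemma~\ref{lem:bad} if $\fp\in S$, and from Lemma~\ref{lem:good} if $\fp\notin S$. By Proposition~\ref{prop:localglobal}, there is $z\in W$ with $q(z)\neq0$ and $g(a,z)\in K'\subseteq\overline\Lambda$.

\textbf{Noncongruence conditions:} By Lemma~\ref{lem:large}, we have $\nu_\fp(a)>B$ for all $\fp\in T$. So Proposition~\ref{prop:noncongruence} allows us to replace $z$ by a translate for which $g(a,z)\in\Lambda$.

\textbf{Signature:} The group $\Lambda_a:=\Lambda\cap a\Lambda a^{-1}$ is arithmetic. By \eqref{eqn:twist}, we have $g(a,bz)\in\Lambda$ for all $b\in\Lambda_a$. By Lemma~\ref{lem:unbounded} below, we can choose $b\in\Lambda_a$ so that the Gram determinant
\[
	q(x)\,q(z)-\ip{bz}{x}\ip{x}{bz}
\]
is negative at $v_0$. Then $x$ and $bz$ span a special plane $M$. The element $h:=s_\gamma r_{bz,\zeta}$ has determinant one and acts trivially on $M^\perp$, so it is Fuchsian. By \eqref{eqn:factor}, we have $\gamma=h\cdot g(a,bz)$.
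\end{proof}

\begin{lemma}\label{lem:unbounded}
Let $\Lambda'\subseteq H(F)$ be an arithmetic subgroup, let $z\in W$ be nonzero, and let $x\in V\setminus Ee$. Then the numbers $\ip{bz}{x}$, $b\in\Lambda'$, are unbounded at $v_0$.
\end{lemma}

\begin{proof}
The group $\Lambda'$ preserves a lattice, so these numbers lie in a fractional ideal of $E$. They are bounded at every real place $v\ne v_0$, where the form is definite. If they were bounded at $v_0$ too, they would form a finite set. Since $\Lambda'$ is Zariski dense in the connected group $H$, the function $b\mapsto\ip{bz}{x}$ would then be constant on $H(F)$. So $x$ would be orthogonal to all the vectors $bz-z$, $b\in H(F)$. These span a nonzero $H(F)$-invariant subspace of $W$, which must be $W$. This contradicts $x\notin Ee=W^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the following statement by induction on $n\ge1$: there is a nonempty open subset of $\overline\Delta$ in which every element of $\Delta$ is a product of $n$ Fuchsian elements of $\Delta$. If $n=1$, then $V$ is itself a special plane, and there is nothing to prove.

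Let $n\ge2$. We apply the inductive hypothesis to $W$ and to the arithmetic subgroup $\Delta\cap H(F)$, noting that special planes of $W$ are special planes of $V$. We obtain an element $g_0\in\Delta\cap H(F)$ and an arithmetic subgroup $\Lambda\subseteq\Delta\cap H(F)$ such that every element of $\Lambda g_0$ is a product of $n-1$ Fuchsian elements of $\Delta$. Let $\Omega$ be given by Proposition~\ref{prop:step} for $\Lambda$ and $K=\overline\Delta$. If $\delta\in\Delta\cap\Omega g_0$, then $\delta g_0^{-1}=hg$ with $h$ Fuchsian and $g\in\Lambda$. Here $h=\delta g_0^{-1}g^{-1}$ belongs to $\Delta$, so $\delta=h\cdot(gg_0)$ is a product of $n$ Fuchsian elements of $\Delta$. This completes the induction.

The open set $\Omega g_0\subseteq\overline\Delta$ contains $\delta_0K_0$ for some $\delta_0\in\Delta$ and some compact open subgroup $K_0$. The first assertion of the theorem follows with $\Gamma=G(F)\cap K_0$. For $\delta\in\Delta\cap\Gamma$, we write $\delta=\delta_0^{-1}(\delta_0\delta)$ to get a product of $2n$ factors. Finally, $\Delta\cap\Gamma$ is finitely generated, so it lies in the group generated by finitely many Fuchsian subgroups of $\Delta$.
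\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The covering corresponds to a subgroup of $\Delta$ which contains all conjugates of all the $\Delta_M$. This subgroup has finite index by Theorem~\ref{thm:main}.

(2) Let $\varphi$ be the quasimorphism and let $D(\varphi)$ be its defect. By Theorem~\ref{thm:main}, we have $|\varphi|\le(2n-1)D(\varphi)$ on a finite index subgroup of $\Delta$. Every element of $\Delta$ has a positive power in this subgroup, so $\varphi=0$ by homogeneity.

(3) One direction is clear. For the other, suppose that every $\Delta_M$ is a congruence subgroup. This condition is preserved by conjugation and by finite intersections. So we may assume that $\Delta$ is a normal subgroup of $\SU(L)$, say of index $d$. Set $K_{M,\fp}:=\SU(L_\fp)\cap\SU(M)(F_\fp)$. By the assumption and by strong approximation for $\SU(M)$, the natural map $\SU(L)_M\to\SU(L)/\Delta$ extends to a continuous homomorphism
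\[
	\varphi_M:\prod_\fp K_{M,\fp}\longrightarrow\SU(L)/\Delta.
\]
We show that the level of $\varphi_M$ is bounded independently of $M$.

Let $\fp$ be a good prime whose residue characteristic $\ell$ does not divide $d$. If $M_\fp\cap L_\fp$ is self-dual, then $K_{M,\fp}\cong\SL_2(\cO_{F,\fp})$, which is generated by pro-$\ell$ subgroups. Otherwise, modulo each prime of $E$ above $\fp$, the reductions of $M\cap L$ and $M^\perp\cap L$ have a nonzero vector in common. An element of $K_{M,\fp}$ fixes this vector. It also has determinant one on the reduction of $M\cap L$, and it acts trivially on the quotient by this plane. So it is unipotent modulo $\fp$, and $K_{M,\fp}$ is a pro-$\ell$ group. In both cases $\varphi_M$ is trivial on $K_{M,\fp}$. For these primes we set $K_\fp:=\SU(L_\fp)$.

At each of the finitely many other primes, choose an open subgroup $K_\fp\subseteq\SU(L_\fp)$ so small that $\exp(d^{-1}\log g)$ is a $d$-th root of $g$ in $\SU(L_\fp)$ for all $g\in K_\fp$. If $g\in\SU(M)(F_\fp)$, then this root lies in $K_{M,\fp}$, and so $\varphi_M(g)=1$.

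It follows that $\Delta$ contains every Fuchsian element of the congruence subgroup $\Gamma':=G(F)\cap\prod_\fp K_\fp$. By Theorem~\ref{thm:main} applied to $\Gamma'$, the group $\Delta$ contains a congruence subgroup. Hence $\Delta$ is a congruence subgroup.

(4) We have $\Gamma=G(F)\cap\overline\Delta$, so every coset $\gamma\Delta\subseteq\Gamma$ is dense in $\overline\Delta$. Let $\Omega$ be given by Proposition~\ref{prop:step} for $\Lambda=\Delta\cap H(F)$ and $K=\overline\Delta$. An element of $\gamma\Delta\cap\Omega$ has the form $hg$ with $h$ Fuchsian and $g\in\Delta$, and then $h\in\gamma\Delta$. The case of right cosets follows by taking inverses.
\end{proof}

\end{document}
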